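# A collision in seven CNOT gates: optimal quantum circuits for helicity amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** At fixed kinematics, the helicity amplitudes of a $2\to2$ process form a non-unitary two-qubit operator. Such operators have recently been written as quantum circuits for several massless tree-level processes. We determine what these circuits cost. Every $4\times4$ helicity matrix, for any masses, couplings and perturbative order, can be implemented exactly with one ancilla and seven CNOT gates, at the largest possible postselection probability. Almost every matrix needs seven gates at this probability, however many ancillas are used. For massless $e^+e^-\to\mu^+\mu^-$ the optimum is three, apart from explicitly identified degenerate cases where it is two. When only the beams are massless, the generic optimum is four.

## I. Introduction

Quantum information theory has become a common tool in the study of particle collisions. The entanglement of final helicities has been computed for many processes [1,2], and fixed-angle scattering has been analyzed as a quantum map [3]. Xie and Yang [4] represented the process itself as a circuit. They decomposed the massless tree-level matrix of $e^+e^-\to\mu^+\mu^-$ into unitary gates and a non-unitary diagonal factor. Circuits for massless Compton scattering [5] and high-energy Bhabha scattering [6] have followed.

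These circuits rely on the sparse form of particular amplitudes, and their number of entangling gates has not been shown to be minimal. For unitary two-qubit operators the corresponding question is settled: three CNOT gates are sufficient and generically necessary [7,8]. For non-unitary operators, the recent construction of Li, Zhang and Zhang [9] uses nine CNOTs at optimal normalization. The measurement-based scheme of Iten, Colbeck and Christandl [10] gives eight when a single outcome is kept. Standard parameter counting [8] with one ancilla excludes only five or fewer.

In this work we close this gap and show that the answer is seven. The upper bound uses a three-CNOT filter that lets the singular vectors of its two blocks be misaligned. This freedom removes one gate from each of the surrounding unitaries. The lower bound uses the fact that optimal success probability fixes the measurement bases up to finitely many choices.

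We first treat an arbitrary helicity matrix. We then return to $e^+e^-\to\mu^+\mu^-$ and show how chirality and parity lower the cost. The longer derivations are in the appendices.

## II. The model

### A. Scattering as a postselected two-qubit operation

Fix a channel and its momenta, and suppose that each of the four particles has two helicity states, $|0\rangle\equiv|R\rangle$ and $|1\rangle\equiv|L\rangle$. The amplitudes form a $4\times4$ matrix $T$, whose columns label the initial state. We assume only that $T\ne0$.

A *circuit* has two input wires, $m\ge0$ ancillas prepared in $|0\rangle$, arbitrary one-qubit gates, and $n$ CNOT gates between arbitrary pairs of wires. At the end, $m$ wires are measured and the outcome $0\cdots0$ is accepted. The two remaining wires, whichever they are, carry the output. Measuring a qubit early and reusing it is included, since the reused qubit can be treated as a new wire.

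The accepted outcome defines a Kraus operator $K$ with spectral norm $\|K\|\le1$. The circuit *realizes* $T$ if $K=\lambda T$ with $\lambda\neq0$. Its success probability then obeys

$$
p(\psi)=\|K\psi\|^2\le \frac{\|T\psi\|^2}{\|T\|^2}. \tag{1}
$$

We call the circuit *lossless* if $\|K\|=1$, so that Eq. (1) is an equality for every input. This is a block encoding [11] with optimal normalization. Let $\mathcal N(T)$ be the smallest number of CNOTs in a lossless circuit for $T$.

A statement holds *generically* in a class of matrices if it fails only on a subset of lower dimension. Global phases are ignored, and CZ counts as one CNOT. We write

$$
\rho(\omega)=e^{-i\omega Y}=R_y(2\omega),\qquad A\oplus B=|0\rangle\langle0|\otimes A+|1\rangle\langle1|\otimes B,\qquad C_R=I\oplus R ,
$$

where the first tensor factor is the qubit $q_0$ and the second is $q_1$.

### B. Decomposition into three blocks

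We start from a factorization

$$
\frac{T}{\|T\|}=W\,(P_0\oplus P_1)\,V,\qquad P_y=\cos(\gamma_y-\kappa_y\Lambda_y). \tag{2}
$$

Here $W,V\in SU(4)$, each $\Lambda_y=\hat n_y\cdot\vec\sigma$ is a Pauli operator along some axis, and

$$
\kappa_0,\kappa_1\ge0,\qquad \kappa_0+\kappa_1<\pi/2 . \tag{3}
$$

The singular value decomposition (SVD) always provides such a factorization. Write the singular values of $T/\|T\|$ as $\cos h_j$, with $0\le h_0\le\dots\le h_3\le\pi/2$, and take

$$
\Lambda_y=Z,\qquad \gamma_y=\tfrac12(h_{2y}+h_{2y+1}),\qquad \kappa_y=\tfrac12(h_{2y+1}-h_{2y}).
$$

Then $\kappa_0+\kappa_1\le\pi/4$.

Set $c_\kappa=\cos\kappa_0\cos\kappa_1$ and $s_\kappa=\sin\kappa_0\sin\kappa_1$. The following lemma, proved in Appendix A, supplies the non-unitary block.

**Lemma 1.** *Assume Eq. (3), and let the axes of $\Lambda_0,\Lambda_1$ be arbitrary. Then*

$$
c_\kappa I+s_\kappa\Lambda_0\Lambda_1=\nu Q,\qquad \nu>0,\quad Q\in SU(2),
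$$

*and a circuit with one ancilla and three CNOTs has Kraus operator $P_0\oplus QP_1$.*

Take any $R\in SU(2)$ and apply the lemma with $\Lambda_1$ replaced by $R\Lambda_1R^\dagger$. This gives the three-CNOT filter

$$
G_R=P_0\oplus Q_R\,RP_1R^\dagger,\qquad \nu_RQ_R=c_\kappa I+s_\kappa\Lambda_0R\Lambda_1R^\dagger .
$$

Since $C_{R^\dagger Q_R^\dagger}\,G_R\,C_R=P_0\oplus P_1$, Eq. (2) becomes

$$
\frac{T}{\|T\|}=\big(W\,C_{B(R)/\nu_R}\big)\;G_R\;\big(C_RV\big), \tag{4}
$$

where

$$
B(R)=\nu_RR^\dagger Q_R^\dagger=c_\kappa R^\dagger+s_\kappa\,\Lambda_1R^\dagger\Lambda_0 . \tag{5}
$$

The two outer factors in Eq. (4) belong to $SU(4)$. The matrix $R$ is still free, and $B(R)$ is real-linear in it.

### C. The seven-gate circuit

We use the criterion of Shende, Bullock and Markov (Proposition III.3 of Ref. [12]). With $\Omega=Y\otimes Y$, an operator $U\in SU(4)$ can be implemented with two CNOTs and one-qubit gates if and only if

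$$
\tau(U)\equiv\operatorname{Im}\operatorname{tr}\big(U\Omega U^{\mathsf T}\Omega\big)=0 . \tag{6}
$$

**Theorem 1.** *Every nonzero $4\times4$ matrix $T$ has a lossless circuit with one ancilla and seven CNOTs. For generic $T$, no lossless circuit has fewer, whatever the number of ancillas. Thus $\mathcal N(T)=7$ generically.*

*Proof of the upper bound.* In block form,

$$
C_R^{\mathsf T}\Omega C_R=\begin{pmatrix}0&-iYR\\ iR^{\mathsf T}Y&0\end{pmatrix},\qquad
C_B\Omega C_B^{\mathsf T}=\begin{pmatrix}0&-iYB^{\mathsf T}\\ iBY&0\end{pmatrix}.
$$

These expressions are linear and homogeneous in $R$ and $B$. By cyclicity of the trace, the two outer factors of Eq. (4) satisfy Eq. (6) exactly when

$$
\begin{aligned}
\operatorname{Im}\operatorname{tr}\big[(V\Omega V^{\mathsf T})(C_R^{\mathsf T}\Omega C_R)\big]&=0,\\
\operatorname{Im}\operatorname{tr}\big[(W^{\mathsf T}\Omega W)(C_{B(R)}\Omega C_{B(R)}^{\mathsf T})\big]&=0 .
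\end{aligned} \tag{7}
$$

The positive factor $1/\nu_R$ has been dropped from the second line.

Write $R=r_0I+i(r_1X+r_2Y+r_3Z)$ with real $r_j$. Equations (7) are two homogeneous real linear equations in four unknowns, so they have a solution with $\sum_jr_j^2=1$. For this $R\in SU(2)$, the three factors of Eq. (4) cost $2+3+2=7$ CNOTs. ∎

The lower bound is proved in Appendix C.2. The construction needs only an SVD, the linear system (7), and standard one- and two-qubit unitary decompositions. It does not use $\|K\|=1$, so it also implements any two-qubit Kraus operator at its given normalization.

## III. The result for $e^+e^-\to\mu^+\mu^-$ and related processes

### A. The $T$-matrix and its optimal circuit

Define the isometry $E$ by $E|0\rangle=|RL\rangle$ and $E|1\rangle=|LR\rangle$. When the lepton masses and Yukawa couplings vanish, chirality is conserved along each lepton line. At every order of perturbation theory, the infrared-regulated amplitude therefore has the form

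$$
T=EME^\dagger, \tag{8}
$$

with $M$ a complex $2\times2$ matrix. Let $r\in[0,1]$ be the ratio of the smaller singular value of $M$ to the larger.

**Theorem 2.** *Suppose that all four entries of $M$ are nonzero. Then $\mathcal N(T)=3$ if $0<r<1$, and $\mathcal N(T)=2$ if $r\in\{0,1\}$. No circuit with fewer CNOTs realizes $T$, at any success probability.*

To construct the circuit, write $M/\|M\|=u\,\mathrm{diag}(1,\cos\eta)\,v$ with $u,v$ unitary. The following steps use only two physical qubits.

1. Apply $\mathrm{CNOT}_{0\to1}$, measure $q_1$ and accept $1$. This implements $E^\dagger$. Reset $q_1$ to $|0\rangle$.
2. Apply $v$ to $q_0$ and $\rho(\eta/2)$ to $q_1$, then CZ, then $\rho(-\eta/2)$ to $q_1$. Measure $q_1$ and accept $0$. When $q_0$ has the value $x$, the accepted amplitude is $(\cos\eta)^x$.
3. Apply $u$ to $q_0$ and $X$ to $q_1$, then $\mathrm{CNOT}_{0\to1}$. This implements $Eu$.

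For $r=1$ the filter in step 2 is unnecessary. For $r=0$ it can be replaced by a direct measurement of $q_0$. The matching lower bounds are in Appendix C.3.

At tree level, up to an overall factor [4],

$$
M=\begin{pmatrix}a(1+\cos\theta)&b(1-\cos\theta)\\ b(1-\cos\theta)&d(1+\cos\theta)\end{pmatrix},
$$

where

$$
(a,b,d)=\sin^2\theta_W+\frac{4|\vec p|^2\sec^2\theta_W}{4|\vec p|^2-m_Z^2}\,\big(g_R^2,\;g_Lg_R,\;g_L^2\big).
$$

Above the $Z$ pole $a,d>0$. One can then take $u=\rho(\delta)$ and $v=\rho(-\delta)$, with

$$
k\,e^{2i\delta}=(a-d)(1+\cos\theta)+2ib(1-\cos\theta),\qquad
\cos\eta=\frac{(a+d)(1+\cos\theta)-k}{(a+d)(1+\cos\theta)+k},
$$

and $k\ge0$. For $b\ne0$, the optimum is three at every angle $0<\theta<\pi$ but one. The exception is the rank-one point

$$
\tan^2(\theta_*/2)=\sqrt{ad}/|b|,
$$

where the optimum is two.

For $|\vec p|=1$ TeV, $g_R=\sin^2\theta_W=0.231$ and $g_L=-0.269$, these formulas give $\theta_*\simeq111^\circ$. The value $-0.038$ listed for $g_L$ in Table I of Ref. [4] equals $g_L+g_R$ under the definitions of that paper.

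### B. Properties of the circuit with masses and symmetries

Masses fill in the zeros of Eq. (8), but the remaining symmetries still shorten the circuit.

**Theorem 3.**

*(i) If $T=TEE^\dagger$, then $\mathcal N(T)\le4$. Generic members of this class need four CNOTs at any success probability.*

*(ii) If $T$ is real and commutes with $Y\otimes Y$, then $\mathcal N(T)\le5$.*

*(iii) If $T$ commutes with $Z\otimes Z$, then $\mathcal N(T)\le6$. Generic members of this class have $\mathcal N(T)\ge5$.*

One-qubit changes of basis do not affect $\mathcal N$. Appendix B uses this freedom to identify the physical processes in each class and gives the circuits. The lower bounds are in Appendix C. Table I collects the results.

**Table I.** CNOT counts of lossless circuits.

| Process | CNOTs | Optimality |
|---|---|---|
| Massless $e^+e^-\to\mu^+\mu^-$, any order | 3 | Exact for $0<r<1$ and nonzero entries |
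| Massless beams annihilating into a massive pair such as $\tau^+\tau^-$ or $t\bar t$, any order | 4 | Exact for generic amplitudes |
| Tree-level four-fermion QED, any masses | 5 | Not determined |
| Parity-conserving process, any masses and order | 6 | At least 5 for generic amplitudes |
| Arbitrary process | 7 | Exact for generic amplitudes |

### C. Advantages and limits of the construction

The circuit of Ref. [4] uses six controlled gates for its unitary factors and leaves the non-unitary factor as an abstract Kraus operator. The circuit of Section III A implements the whole operator with three CNOTs. It attains Eq. (1) and remains valid after loop corrections. Theorem 3 covers the Compton and Bhabha processes of Refs. [5,6] with the masses restored.

For a general matrix, the eight-gate scheme [10] spends two CNOTs on $V$ up to a diagonal unitary, three on the singular values, and three on $W$. The use of Eq. (6) to save a gate by absorbing a diagonal factor goes back to Ref. [8]. The new elements here are Lemma 1, the linear relation (5), and the lower bounds of Appendix C.

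The lower bound of seven concerns lossless circuits with one accepted outcome. If a smaller success probability is allowed, or feed-forward with several accepted outcomes, generic matrices still need at least six CNOTs (Appendix C.2). We do not decide whether six then suffice. Generic lower bounds also do not fix the cost of a particular amplitude, whereas Theorem 2 does so for $e^+e^-\to\mu^+\mu^-$.

## IV. Summary

Every $2\to2$ helicity matrix with two helicities per particle has an exact seven-CNOT circuit with optimal postselection probability, and seven is generically minimal. This is the non-unitary counterpart of the three-CNOT theorem for two-qubit gates. Chiral symmetry lowers the generic optimum to four when it holds for the beams, and to three when it also holds for the final leptons. The minimal counts for the two parity-symmetric classes remain open.

## Appendix A: Analytical form of the filter

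We prove Lemma 1. The product $\Lambda_0\Lambda_1$ lies in $SU(2)$, and a real linear combination of $SU(2)$ matrices is a non-negative multiple of an $SU(2)$ matrix. The triangle inequality gives

$$
\nu\ge c_\kappa-s_\kappa=\cos(\kappa_0+\kappa_1)>0 .
$$

The statement is covariant under a change of basis on $q_1$. We may therefore place both axes in the $xz$ plane, so that $\Lambda_0$ and $\Lambda_1$ are real. With $\operatorname{Re}$ denoting the entrywise real part,

$$
P_y=\operatorname{Re}\big(e^{i\gamma_y}S_y\big),\qquad S_y=e^{-i\kappa_y\Lambda_y}\in SU(2). \tag{A1}
$$

Prepare an ancilla $q_2$ in $|0\rangle$ and apply the following gates from left to right. Subscripts label qubits.

$$
\rho_1(\omega_1)\rho_2(\xi),\quad \mathrm{CZ}_{12},\quad \rho_2(\alpha),\quad \mathrm{CZ}_{02},\quad \rho_1(\omega_2)\rho_2(-\beta),\quad \mathrm{CZ}_{12},\quad \rho_2(-\zeta). \tag{A2}
$$

Then measure $q_2$ and accept $0$.

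On the states $\cos\vartheta|0\rangle+\sin\vartheta|1\rangle$, the gate $\rho$ shifts $\vartheta$ and $Z$ reverses its sign. Let $y$ be the value of $q_0$ and put $\epsilon=(-1)^y$. Let $x$ and $x'$ be the values of $q_1$ at the first and last CZ. The final ancilla angle is

$$
(-1)^{x'}\big[\epsilon\,(\alpha+(-1)^x\xi)-\beta\big]-\zeta ,
$$

so the accepted amplitude is

$$
\cos\!\big[\alpha-\epsilon\beta+(-1)^x\xi-\epsilon(-1)^{x'}\zeta\big].
$$

Choose $\alpha=(\gamma_0+\gamma_1)/2$ and $\beta=(\gamma_1-\gamma_0)/2$, so that $\alpha-\epsilon\beta=\gamma_y$. The Kraus operator is then $F_0\oplus F_1$, where

$$
F_y=\operatorname{Re}\big(e^{i\gamma_y}e^{-i\epsilon\zeta Z}S\big),\qquad S=\rho(\omega_2)\,e^{i\xi Z}\rho(\omega_1). \tag{A3}
$$

The expression for $S$ is an Euler decomposition, so $S$ can be any element of $SU(2)$.

Take a second Euler decomposition,

$$
S_1S_0^\dagger=\rho(\mu_1)\,e^{2i\zeta Z}\rho(\mu_0),\qquad \cos2\zeta\ge0 . \tag{A4}
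$$

The sign condition can be met by shifting $\zeta$ by $\pi/2$ and $\mu_1$ by $\pi$. Set $S=e^{i\zeta Z}\rho(\mu_0)S_0$. Then

$$
e^{-i\zeta Z}S=\rho(\mu_0)S_0,\qquad e^{i\zeta Z}S=\rho(-\mu_1)S_1 .
$$

Since $\rho$ is real, Eqs. (A1) and (A3) give $F_0=\rho(\mu_0)P_0$ and $F_1=\rho(-\mu_1)P_1$. A final gate $\rho(-\mu_0)$ on $q_1$ produces

$$
P_0\oplus\rho(-\mu_0-\mu_1)P_1 .
$$

It remains to identify the rotation. The real part of the adjoint of Eq. (A4) is

$$
\cos2\zeta\;\rho(-\mu_0-\mu_1)=\operatorname{Re}\big(S_0S_1^\dagger\big)=c_\kappa I+s_\kappa\Lambda_0\Lambda_1 .
$$

Hence $\cos2\zeta=\nu$ and $\rho(-\mu_0-\mu_1)=Q$. ∎

For $\omega_1=\omega_2=0$, Eq. (A3) reads $F_y=\cos[\gamma_y+(\xi-\epsilon\zeta)Z]$. The circuit (A2) thus also implements every real diagonal contraction, with arbitrary signs. This special case is the usual multiplexed rotation with its last gate omitted, as used in Ref. [10].

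## Appendix B: Circuits for the symmetric classes

**Class (i).** If the electron mass and Yukawa coupling vanish, only the initial states $RL$ and $LR$ can annihilate. Hence $T=TEE^\dagger$, and an SVD gives

$$
T/\|T\|=J\,\mathrm{diag}(1,\cos\eta)\,v\,E^\dagger ,
$$

with $J$ an isometry from one qubit to two. Steps 1 and 2 of Section III A implement everything except $J$, using two CNOTs.

The isometry costs two more. Extend it to $W\in SU(4)$ with $J\psi=W(|0\rangle\otimes\psi)$. Every $WC_R$ extends the same isometry, and the single linear equation $\tau(WC_R)=0$ has a solution in $SU(2)$.

**Class (ii).** Consider a tree-level four-fermion QED process with momenta in the $xz$ plane. The spinors can be chosen real. The only imaginary Dirac matrix, $\gamma^2$, enters once in each of the two currents. Thus $T$ is real up to an overall phase.

Reflection in the scattering plane acts on each spin as $Y$, up to a phase [13]. Therefore $T\Omega=\pm\Omega T$, and a $Z$ gate on one output removes a minus sign. This places the process in class (ii). The role of parity in these amplitudes is also discussed in Ref. [3].

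The eigenspaces of $\Omega$ are spanned by the real Bell states $\{\Phi^-,\Psi^+\}$ and $\{\Phi^+,\Psi^-\}$, and $T$ has one real $2\times2$ block on each. The local gate $\rho(\varphi)\otimes\rho(\varphi')$ rotates these two planes by the independent angles $\varphi\pm\varphi'$. Local gates on the left and right can therefore diagonalize both blocks, with signed diagonal entries.

The change to the Bell basis and its inverse cost one CNOT each. The real diagonal factor costs three by Appendix A, for a total of five.

**Class (iii).** For any parity-conserving process, reflection in the scattering plane exchanges the two helicities of each particle [13]. It therefore acts on each qubit as a phase times a Pauli operator along some axis. After one-qubit changes of basis, $T$ commutes with $Z\otimes Z$.

Conjugation by $\mathrm{CNOT}_{1\to0}$ makes $T$ block diagonal. Polar decomposition of the two blocks gives Eq. (2) with $V\propto\mathrm{CNOT}_{1\to0}$ and $0\le\kappa_y\le\pi/4$.

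Assume first that $\kappa_0+\kappa_1<\pi/2$, and restrict Eq. (4) to $R=e^{i\varphi Z}$. Then

$$
C_R\,\mathrm{CNOT}_{1\to0}=\mathrm{CNOT}_{1\to0}\,\big(e^{-i\varphi Z/2}\otimes e^{i\varphi Z/2}\big),
$$

so the right factor costs one CNOT. The second of Eqs. (7) is one homogeneous linear equation in $(\cos\varphi,\sin\varphi)$ and has a solution. The total is $2+3+1=6$.

The remaining case $\kappa_0=\kappa_1=\pi/4$ is a limit of these. The layout of the circuit is fixed and its gates range over a compact set, so the limit is attained.

## Appendix C: Lower bounds

### 1. Structure and parameters of a circuit

Replace each CNOT by a CZ and one-qubit gates. The *wire graph* has the $m+2$ wires as vertices and the $n$ CZ gates as edges. A component with no input or output only multiplies $K$ by a number of modulus at most one. We delete such components, which preserves losslessness.

Regard $K$ as a tensor with four legs. It can be arranged as a $4\times4$ matrix in three ways. One is $K$ itself. The other two have one input and one output on each side, and we call their ranks the *crossed ranks*.

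**(a) Connectivity.** If the wire graph is disconnected, $K$ factorizes across a partition of its legs. Either this partition separates inputs from outputs and $K$ has rank one, or some crossed rank is at most two. If the graph is connected, then $m\le n-1$, with equality exactly for a tree. In particular, only finitely many connected layouts exist for each $n$.

**(b) Trees.** A CZ consists of two three-leg copy tensors, which we call *nodes*, joined by a link proportional to the Hadamard matrix. Links along a wire carry unitary matrices. If the wire graph is a tree, this tensor network is also a tree.

Its smallest subtree containing the four legs has two branch nodes. A central path joins them, and four further paths lead to the legs. Contracting the parts that hang from these paths turns each path into a $2\times2$ matrix. The arrangement of $K$ defined by cutting the central path thus has rank at most two.

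**(c) Parameters.** Let the wire graph be connected. Following Ref. [8], write the gate preceding each node as $R_zR_xR_z$, and commute the later $R_z$ through the CZ. This leaves two angles per node, or $4n$ in total.

One angle on each ancilla is redundant, because $R_z$ acts on $|0\rangle$ as a phase. The two final output gates add six angles. The final gates on the measured wires are absorbed into measurement vectors $\phi_1,\dots,\phi_m$. Hence

$$
K=\big(\langle\phi_1|\otimes\cdots\otimes\langle\phi_m|\big)\,\mathcal V(t),\qquad \dim t=4n+6-m, \tag{C1}
$$

where $\mathcal V(t)$ is an isometry from two qubits to $m+2$ qubits. Each $\phi_j\in\mathbb{CP}^1$ has two further real parameters.

All sets below are semialgebraic. We use two standard facts [14]: a semialgebraic map cannot raise dimension, and a semialgebraic map with finite fibers preserves it.

### 2. Arbitrary matrices

**Lemma 2.** *For fixed $t$, at most $4^m$ choices of $(\phi_1,\dots,\phi_m)\in(\mathbb{CP}^1)^m$ make $K$ invertible with $\|K\|=1$.*

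*Proof.* Suppose that some choice $(\phi_1^*,\dots,\phi_m^*)$ makes $K$ invertible; otherwise there is nothing to prove. Let $A_j(\chi)$ be the operator (C1) for this choice, with $\phi_j^*$ replaced by $\chi$. Its determinant is a homogeneous quartic in the two components of $\bar\chi$. It is nonzero at $\chi=\phi_j^*$, so it has at most four zeros in $\mathbb{CP}^1$.

Now let $(\phi_1,\dots,\phi_m)$ be any choice with $\|K\|=1$. Some unit vector $\psi$ is accepted with certainty. Since $\mathcal V$ is an isometry, this forces

$$
\mathcal V(t)\psi=\psi'\otimes\phi_1\otimes\cdots\otimes\phi_m
$$

for some output vector $\psi'$. Hence $A_j(\phi_j^\perp)\psi=0$ for every $j$, and each $\phi_j^\perp$ is one of the four zeros. ∎

**Seven gates.** Consider matrices that are invertible, are not proportional to a unitary, and have both crossed ranks equal to four. These conditions hold generically. A circuit for such a matrix has a connected wire graph and $m\ge1$.

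By Lemma 2, the parameters of the lossless circuits with invertible $K$ project onto $t$ with finite fibers. The matrices they realize, taken up to scale, therefore form a set of dimension at most

$$
4n+6-m\le4n+5 . \tag{C2}
$$

All $4\times4$ matrices up to scale form $\mathbb{CP}^{15}$, of real dimension 30. For $n\le6$, the bound (C2) is at most 29. This completes the proof of Theorem 1. ∎

**Six gates at any probability.** For the same matrices, (b) excludes trees, so $m\le n-2$. Counting the measurement vectors as free parameters gives dimension at most

$$
4n+6+m\le5n+4 ,
$$

which is below 30 for $n\le5$. Each accepted branch of an adaptive protocol is itself a circuit realizing $T$, so this bound also holds with feed-forward.

**Class (iii).** The matrices commuting with $Z\otimes Z$ form a projective space of real dimension 14. Generic members satisfy the conditions above. They also determine their four symmetry axes, as the eigenbases of their one-leg reduced matrices.

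Rotating these axes is free and adds eight dimensions. Equation (C2) then requires $4n+5\ge22$, or $n\ge5$.

### 3. The massless process

Each crossed arrangement of $EME^\dagger$ has one entry of $M$ in every row and column, and zeros elsewhere. Under the hypothesis of Theorem 2, both crossed ranks are therefore four.

By (a), there are two possibilities. The wire graph may be connected, with $m\ge1$ because $T$ is not proportional to a unitary. Otherwise the two inputs lie in one component and the two outputs in another, which requires $r=0$. In either case $n\ge2$.

Suppose that $n=2$ and $r>0$. Then $m=1$, and the wire graph is a path $w_A$–$w_B$–$w_C$.

If $w_A$ carried both an input and an output, cutting its CZ would give a crossed rank of at most two. The same holds for $w_C$. There is only one ancilla and one measurement. Up to relabeling, $w_A$ is therefore an input that is measured, $w_C$ is an ancilla that becomes an output, and $w_B$ runs from input to output.

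Cutting $w_B$ between its two nodes must separate the inputs from the outputs, again because the crossed ranks are four. So $w_B$ interacts with $w_A$ first. Up to one-qubit unitaries on the legs,

$$
K=J_\chi\,u\,J_\phi^\dagger,\qquad J_\chi|x\rangle=|x\rangle\otimes Z^x|\chi\rangle ,
$$

with $u$ unitary and $\chi,\phi$ unit vectors. Both $J_\chi$ and $J_\phi$ are isometries. The two nonzero singular values of $K$ are thus equal, and $r=1$. This proves Theorem 2. ∎

### 4. Massless beams

A generic member of class (i) has rank two and unequal nonzero singular values. Both its crossed ranks are four. If it is realized with $n\le3$, the wire graph is connected and $m\in\{1,2\}$.

**Case $m=1$.** The class has projective dimension 14. Free rotations of the two input axes raise this to 18, whereas $\dim t\le17$.

Fix $t$, and consider the $3\times3$ minors of $\langle\chi|\mathcal V(t)$. If they do not all vanish identically in $\chi$, only finitely many $\chi$ give rank two. Such circuits cover at most 17 dimensions.

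If they all vanish identically, both measurement outcomes give operators of rank at most two. Then $K^\dagger K$ and $I-K^\dagger K$ both have rank at most two, so $K^\dagger K$ is a projector. This contradicts the inequality of the singular values.

**Case $m=2$.** Now $n=3$ and the network is a tree. By (b), its central path separates the inputs from the outputs, so

$$
K=\sum_{x,x'=0}^{1}L_{x'x}\;|u_{x'}\otimes u'_{x'}\rangle\langle v_x\otimes v'_x| .
$$

Here $L$ is the matrix of the central path, and the vectors are the columns of the other four path matrices.

The range of a generic $T$ in this class contains exactly two product rays, and so does the range of $T^\dagger$. The vectors are thus determined by $T$, up to order and scale. Generically,

$$
\langle u_0|u_1\rangle\ne0,\qquad \langle u'_0|u'_1\rangle\ne0,\qquad L_{00}L_{11}\overline{L_{01}L_{10}}\notin\mathbb R ,
$$

and these conditions do not depend on the order or the scales. Consequently, none of the three paths meeting at the output branch node is proportional to a unitary.

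Each of these paths must therefore contain an intermediate node. The Hadamard link of that node lies on the path or hangs from it. This accounts for all three CZ gates, so the two input paths contain no intermediate nodes.

Both inputs are then joined directly to the input branch node by wire links. They would have to be the two ends of a single wire, which is impossible. Generic members of class (i) therefore need four CNOTs, and the proof of Theorem 3 is complete. ∎
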